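# The Bernstein theorem for stable Plateau surfaces by the parallelogram law

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Wang proved that a complete, orientable, stable minimal Plateau surface in $\mathbb R^3$ with quadratic area growth is flat. We give a short proof that needs neither the second variation formula for triple junctions nor the description of its admissible test functions. The unit normal is not an admissible variation, but the parallelogram law expresses its second variation through admissible ones. The argument makes no use of the structure of the tetrahedral points.

## 1. Introduction

### The theorem

We use the definitions of [BM, W2]. Let $P$ be a plane, $Y$ three half-planes meeting at $120^\circ$, and $T$ the cone over the edges of a regular tetrahedron, all centred at $0$. A closed set $\Sigma\subset\mathbb R^3$ is a *complete minimal Plateau surface* if:

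- near each $p\in\Sigma$, an ambient $C^{1,\alpha}$ diffeomorphism with orthogonal differential at $p$ carries $(\Sigma,p)$ to $(P,0)$, $(Y,0)$ or $(T,0)$;
- the set $\operatorname{reg}\Sigma$ of points of type $P$ has zero mean curvature.

The points of type $Y$ form a one-dimensional submanifold $\Gamma$. Those of type $T$ form a locally finite set $S$. The components of $\mathbb R^3\setminus\Sigma$ are called *cells*, and there may be infinitely many. The surface $\Sigma$

- is *orientable* if, for each cell $\Omega$ and each $p\in\Sigma$, the set $\Omega\cap B_r(p)$ is connected (possibly empty) for all small $r$;
- is *stable* if area has nonnegative second derivative at $t=0$ along every compactly supported family of diffeomorphisms $\varphi_t$ with $\varphi_0=\mathrm{id}$;
- has *quadratic area growth* if, for some $C$, we have $\mathcal H^2(\Sigma\cap B_r(p))\le Cr^2$ for all $p\in\Sigma$ and $r>0$.

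**Theorem** (Wang [W2, Theorem 1.3]). *If a complete minimal Plateau surface $\Sigma\subset\mathbb R^3$ is orientable, stable and has quadratic area growth, then $\operatorname{reg}\Sigma$ is flat.*

### Previous work

For smooth surfaces the result holds without an area bound, by do Carmo–Peng [dCP], Fischer-Colbrie–Schoen [FS] and Pogorelov [P]. Wang [W1] treated junctions along a compact curve or a straight line by $L^p$ curvature estimates. The only proof of the full theorem that I know is the one in [W2]. It has four ingredients.

1. A second variation formula for general variations, with an integral over $\Gamma$ involving the curvature of $\Gamma$. It is imported from [W1], where it is derived, for surfaces without tetrahedral points, from the variations of the mean curvature, the normal and the conormal. See also [HMRR].
2. A characterization of the normal components of vector fields on $\Sigma$, using sign functions and separate constructions at $Y$-points and $T$-points [W2, Proposition 3.4].
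3. An extension of the formula to a Sobolev space with trace constraints.
4. One test function for each cell, a sum over the cells, and a logarithmic cutoff.

Earlier, Milman and Neeman [MN] used one "inward field" for each cell to prove that stable Gaussian clusters are flat. Their proof also rests on a second variation formula with a junction term.

### What is new

I keep the idea of one variation for each cell [MN, W2], and the classical logarithmic cutoff. The new observation is that ingredients 1–3 can be bypassed.

Let $\nu$ be the unit normal of a sheet and $\tau$ its inward unit conormal along $\Gamma$. The three wedges around $\Gamma$ are bisected by the vectors
$$\tau+\sqrt3\,\nu,\qquad \tau-\sqrt3\,\nu,\qquad -2\tau ,$$
each of length $2$. By the parallelogram law, every quadratic form $q$ satisfies
$$q(v+\sqrt3\,w)+q(v-\sqrt3\,w)+q(-2v)=6\,q(v)+6\,q(w).\tag{1}$$
So the mixed normal–tangential terms in the second variation cancel pointwise, and they never have to be computed. What remains is the classical integrand for a normal field, and a tangential term whose integral is zero. This gives
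$$\int_\Sigma|A|^2\zeta^2\le\int_\Sigma|\nabla\zeta|^2\qquad\text{for all }\zeta\in C_c^\infty(\mathbb R^3\setminus S),\tag{2}$$
where $A$ is the second fundamental form. The function $\zeta$ need not vanish on $\Gamma$. Inequality (2) is implicit in [W2]; its derivation from (1) is the contribution of this note.

### The one cited result

Minimal surfaces are smooth in the interior, and also up to a triple junction:

> If three embedded $C^{1,\alpha}$ minimal surfaces with a common boundary curve meet along it at $120^\circ$, then the curve is smooth and the surfaces are smooth up to it ([KNS, Theorem 5.1]; see also [K, Theorem 1]).

This local fact does not involve stability. The proof in [W2] needs it too, already to define the curvature of $\Gamma$. Everything else below is calculus.

## 2. Proof

Cut $\Sigma\setminus S$ along $\Gamma$. The result is a smooth, possibly disconnected surface $M$ with interior $\operatorname{reg}\Sigma$. Its boundary has three points over each point of $\Gamma$, one for each sheet. The natural map $M\to\mathbb R^3\setminus S$ is a proper minimal immersion, so functions in $C_c^\infty(\mathbb R^3\setminus S)$ have compact support on $M$.

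A small ball about a regular point is disconnected by $\Sigma$. Orientability therefore implies that *the two sides of a sheet lie in different cells*. Number the cells, and let $\nu$ be the unit normal on $M$ that points towards the adjacent cell with the larger number. We orient $M$ by $\nu$.

Fix an open collar $U\cong\partial M\times[0,1)$. Fix also a smooth tangent field $\tau$ on $M$, supported in $U$, that equals the inward unit conormal on $\partial M$. Over each point of $\Gamma$ the three values of $\tau$ sum to zero.

A *field* is a smooth map $X:M\to\mathbb R^3$. It is *single-valued* if its three values over each point of $\Gamma$ agree. For a positive orthonormal tangent basis $e_1,e_2$, write $X_i=dX(e_i)$ and define
$$q(X)=(\nu\cdot X_1)^2+(\nu\cdot X_2)^2+2\det(\nu,X_1,X_2),\qquad Q(X)=\int_M q(X).$$
The quadratic form $q$ does not depend on the choice of basis.

### Step 1. $Q(X)\ge0$ for every compactly supported single-valued field $X$

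Suppose first that $X$ is *ambient*, meaning the restriction of an element of $C_c^\infty(\mathbb R^3\setminus S;\mathbb R^3)$. For small $t$ the map $\mathrm{id}+tX$ is a diffeomorphism. Its area factor on $\Sigma$ is the length of
$$(e_1+tX_1)\times(e_2+tX_2)=\nu+tB+t^2X_1\times X_2,\qquad B=X_1\times e_2+e_1\times X_2 .$$
The second derivative of this length at $t=0$ is
$$|B|^2-(B\cdot\nu)^2+2\det(\nu,X_1,X_2).$$
This equals $q(X)$, because $B\cdot e_i=-\nu\cdot X_i$. Stability gives $Q(X)\ge0$.

In general, choose an ambient field $Z$ equal to $X$ on $\Gamma$. Then $W=X-Z$ has compact support and vanishes on $\partial M$. Let $\chi_\varepsilon:M\to[0,1]$ be smooth, zero near $\partial M$, and one at distance at least $\varepsilon$ from $\partial M$, with gradient $O(1/\varepsilon)$.

The field $Z+\chi_\varepsilon W$ is ambient, since $\chi_\varepsilon W$ has compact support in the embedded surface $\operatorname{reg}\Sigma$. It equals $X$ outside a strip of area $O(\varepsilon)$. On that strip $|W|=O(\varepsilon)$, so the derivative of $Z+\chi_\varepsilon W$ is bounded independently of $\varepsilon$. Hence
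$$Q(X)=\lim_{\varepsilon\to0}Q(Z+\chi_\varepsilon W)\ge0 .$$

### Step 2. Normal and tangential fields

Fix $\zeta\in C_c^\infty(\mathbb R^3\setminus S)$. We claim that
$$Q(\zeta\nu)=\int_M\big(|\nabla\zeta|^2-|A|^2\zeta^2\big),\qquad Q(\zeta\tau)=0.\tag{3}$$

At a given point take $e_1,e_2$ to be principal directions. By minimality, $\nu_1=ke_1$ and $\nu_2=-ke_2$, where $|A|^2=2k^2$. Substituting $(\zeta\nu)_i=\zeta_i\nu+\zeta\nu_i$ into $q$ gives the first formula.

For the second, put $V=\zeta\tau$ and consider the one-form $\omega=\det(\nu,V,dV)$. Then
$$d\omega(e_1,e_2)=(\nu_1\times V)\cdot V_2-(\nu_2\times V)\cdot V_1+2\det(\nu,V_1,V_2).$$
If $V=ae_1+be_2$ at the given point, then $\nu_1\times V=kb\,\nu$ and $\nu_2\times V=ka\,\nu$. Differentiating $\nu\cdot V=0$ gives $\nu\cdot V_1=-ka$ and $\nu\cdot V_2=kb$. Therefore $d\omega(e_1,e_2)=q(V)$.

On $\partial M$ the positive unit tangent is $\mathbf t=\tau\times\nu$, and Stokes' theorem gives
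$$Q(\zeta\tau)=\int_{\partial M}\zeta^2\det(\nu,\tau,\partial_{\mathbf t}\tau)=-\int_{\partial M}\zeta^2\;\mathbf t\cdot\partial_{\mathbf t}\tau .$$
The last integrand is unchanged when $\mathbf t$ is reversed, so we may use the same $\mathbf t$ on all three sheets. It is linear in $\tau$, and the three conormals sum to zero. Thus $Q(\zeta\tau)=0$.

### Step 3. The parallelogram law

At each point of $M$, let $\Omega_\pm$ be the adjacent cell on the side of $\pm\nu$. At each point of $\partial M$, let $\Omega_0$ be the cell containing the wedge opposite the sheet. These labels are locally constant, and we extend $\Omega_0$ to the collar $U$ as a locally constant label. The three cells are distinct, because any two of the wedges lie on the two sides of a sheet.

For each cell $\Omega$ define
$$X_\Omega=\begin{cases}\tau+\sqrt3\,\nu&\text{where }\Omega_+=\Omega,\\ \tau-\sqrt3\,\nu&\text{where }\Omega_-=\Omega,\\ -2\tau&\text{at points of $U$ where }\Omega_0=\Omega,\\ 0&\text{elsewhere.}\end{cases}$$
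This field is smooth, since the labels are locally constant and $\tau$ is supported in $U$.

It is also single-valued. On $\partial M$ the vectors $\tau\pm\sqrt3\,\nu$ have length $2$ and make an angle of $60^\circ$ with $\tau$. So, over a point of $\Gamma$, the vector $X_\Omega$ is twice the unit bisector of the wedge lying in $\Omega$, or zero if there is no such wedge. This description does not depend on the sheet.

Only finitely many of the fields $\zeta X_\Omega$ are nonzero, because a locally constant label takes finitely many values on a compact set. Near any point of $M$, the nonzero ones are the nonzero members of the list
$$\zeta\tau+\sqrt3\,\zeta\nu,\qquad\zeta\tau-\sqrt3\,\zeta\nu,\qquad-2\zeta\tau .$$
Step 1, identity (1) and the formulas (3) now give
$$0\le\sum_\Omega Q(\zeta X_\Omega)=6\,Q(\zeta\tau)+6\,Q(\zeta\nu)=6\int_M\big(|\nabla\zeta|^2-|A|^2\zeta^2\big).$$
This proves (2).

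### Step 4. One cutoff for infinity and for $S$

Fix a smooth function $\eta:\mathbb R\to[0,1]$ with $\eta=1$ on $(-\infty,0]$, $\eta=0$ on $[1,\infty)$ and $|\eta'|\le2$. For $p\in\Sigma$ and an integer $n\ne0$ of either sign, put
$$\zeta_{p,n}(x)=\eta\Big(\frac{\log|x-p|}{n}\Big).$$
This function is constant near $p$, so it is smooth on $\mathbb R^3$. If $n>0$, it equals $1$ on $B_1(p)$ and vanishes outside $B_{e^n}(p)$. If $n<0$, it vanishes near $p$, and it tends to $1$ at every other point as $n\to-\infty$.

In both cases its gradient is at most $2/(|n|\,|x-p|)$ and vanishes outside $|n|$ shells of the form $\{r\le|x-p|<er\}$. The area of $\Sigma$ in such a shell is at most $Ce^2r^2$. Hence
$$\int_\Sigma|\nabla\zeta_{p,n}|^2\le\frac{4e^2C}{|n|}.$$

Fix $p\in\Sigma$ and $n>0$, and let $s_1,\dots,s_N$ be the points of $S$ in $\overline{B_{e^n}(p)}$. For each integer $m>0$, the function $\zeta=\zeta_{p,n}\prod_j\zeta_{s_j,-m}$ lies in $C_c^\infty(\mathbb R^3\setminus S)$. By (2) and the triangle inequality,
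$$\Big(\int_\Sigma|A|^2\zeta^2\Big)^{1/2}\le2e\sqrt C\,\Big(\frac1{\sqrt n}+\frac N{\sqrt m}\Big).$$
Let $m\to\infty$. Fatou's lemma gives $\int_{\Sigma\cap B_1(p)}|A|^2\le4e^2C/n$. Now let $n\to\infty$. Since $p$ was arbitrary, $A\equiv0$ on $\operatorname{reg}\Sigma$. $\qquad\blacksquare$

**Remark.** The cone $T$ played no role in the proof. The theorem therefore holds for any closed set $\Sigma$ with quadratic area growth that is a minimal Plateau surface outside a locally finite set $S\subset\Sigma$ of arbitrary singularities. Stability is needed only for variations supported away from $S$. Orientability is needed only in the form that the two sides of each sheet lie in different cells.
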